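\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp a priori estimates]{On K\"ahler metrics with scalar curvature at the critical exponent---\\ sharp a priori estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bounds on the Calabi energy of small sets, together with an entropy bound, force a K\"ahler metric on a compact $n$-dimensional manifold to be uniformly equivalent to a fixed one. For $n\ge3$ the answer is a Dini condition at the critical exponent $n$, and the logarithm of the equivalence constant is then comparable to the entropy. On surfaces a weaker condition is necessary and sufficient. It covers scalar curvature in $L^2(\log L)^q$ exactly when $q>1$.
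\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the a priori estimate behind the existence theory of constant scalar curvature K\"ahler (cscK) metrics. We ask how much control of the scalar curvature that estimate really needs.

Let us recall the starting point. X.~X.~Chen conjectured that a cscK metric is controlled to all orders by the $C^0$ norm of its potential. Chen and Cheng \cite[Theorem 1.1]{CC1} proved that an upper bound on the entropy is enough. The difficulty lies in showing that the metric is uniformly equivalent to the background metric. Elliptic regularity does the rest \cite[Proposition 1.1]{CC1}.

The hypothesis on the scalar curvature $R$ has since been weakened several times. Chen and Cheng allowed $R\in L^\infty$ \cite{CC2}, and Lu and Seyyedali allowed $R\in L^p$ for large $p$ \cite{LS}. Li, Zhang and Zheng \cite{LZZ} reached every $p>n$, where $n$ is the complex dimension, and asked what happens at the scale invariant exponent $p=n$. On surfaces, Chen, Li, Wang and Zheng \cite{CLWZ} recently entered the critical range. In their proof of long time existence of the Calabi flow, they obtain uniform equivalence from bounds on the potential, on the volume density and on $\int R^2\log^{12}(e+|R|)$. We know of no result at the critical exponent for $n\ge3$.

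Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n\ge2$, and put $\rho=\Ric(\omega_0)$. A \emph{potential} is a smooth function $\varphi$ with $\omega_\varphi=\omega_0+\ddb\varphi>0$ and $\sup_M\varphi=0$. The scalar curvature $R$ of $\omega_\varphi$ enters through the system
\begin{equation}\label{system}
\omega_\varphi^n=e^F\omega_0^n,\qquad \Delta_\varphi F=-R+\tr_\varphi\rho .
\end{equation}
Let $\mu_0$ and $\mu=e^F\mu_0$ be the probability measures proportional to $\omega_0^n$ and $\omega_\varphi^n$. The entropy is $\Ent(\varphi)=\int_MF\,d\mu\ge0$.

A \emph{modulus} is a nondecreasing function $\vt:(0,1]\to(0,\infty)$ such that $s^{-1/n}\vt(s)$ is nonincreasing. Our hypothesis bounds the Calabi energy of small sets:
\begin{equation}\label{H}\tag{H}
\int_ER^2\,d\mu\le\mu(E)^{1-\frac2n}\,\vt(\mu(E))^2\qquad\text{whenever }\mu(E)>0 .
\end{equation}
An $L^n$ bound on $R$ gives \eqref{H} with constant $\vt$. An $L^p$ bound with $p>n$ gives it with $\vt(s)=Cs^{1/n-1/p}$. Our main result is the following.

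\begin{thm}\label{t1}
Let $\vt$ be a modulus with
\begin{equation}\label{dini}
\int_0^1\frac{\vt(s)}{s}\,ds<\infty .
\end{equation}
There is a constant $C=C(M,\omega_0,\vt)$ such that every potential satisfying \eqref{H} obeys
\[
e^{-C(1+\Ent(\varphi))}\,\omega_0\le\omega_\varphi\le e^{C(1+\Ent(\varphi))}\,\omega_0 .
\]
\end{thm}

\begin{cor}\label{c1}
Theorem \ref{t1} also holds with $\|\varphi\|_\infty$ in place of $\Ent(\varphi)$.
\end{cor}

On surfaces less is needed.

\begin{thm}\label{t2}
Let $n=2$, and let $\vt$ be a modulus with
\begin{equation}\label{dini2}
\int_0^{1/2}\frac{\vt(s)}{s\sqrt{\log(1/s)}}\,ds<\infty .
\end{equation}
If $\varphi$ satisfies \eqref{H} and $\Ent(\varphi)\le A$, then $C^{-1}\omega_0\le\omega_\varphi\le C\omega_0$, where $C=C(M,\omega_0,\vt,A)$.
\end{thm}

These conditions cannot be weakened on any manifold.

\begin{thm}\label{t3}
For every $(M,\omega_0)$ and every modulus $\vt$, the following are equivalent.
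\begin{enumerate}
\item For each $A>0$, the metrics which satisfy \eqref{H} with modulus $A\vt$ and have $\Ent(\varphi)\le A$ are uniformly equivalent to $\omega_0$.
\item The same holds with $\|\varphi\|_\infty\le A$ in place of $\Ent(\varphi)\le A$.
\item $\vt$ satisfies \eqref{dini} if $n\ge3$, and \eqref{dini2} if $n=2$.
\end{enumerate}
\end{thm}

We add a few comments.
\begin{enumerate}
\item Theorem \ref{t1} contains the metric estimates for the scalar curvature equation in \cite{CC1,CC2,LS,LZZ}. The dependence on the entropy is optimal, since $\omega_\varphi\le e^t\omega_0$ forces $\Ent(\varphi)\le nt$. We have not found this dependence in the literature, even for cscK metrics. We do not claim it in Theorem \ref{t2}.
\item A bound on $\int|R|^n\log^q(e+|R|)\,d\mu$ gives \eqref{H} with $\vt(s)=C(q+\log\frac1s)^{-q/n}$. So any $q>n$ suffices. On surfaces any $q>1$ suffices, and $q=1$ does not (Remark \ref{orlicz}).
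\item One natural statement remains out of reach. Let $R^*$ be the decreasing rearrangement of $|R|$ with respect to $\mu$. Linear theory suggests that $R^*\le\kappa$ should suffice for any decreasing $\kappa$ with $\int_0^1\kappa(s)s^{1/n-1}ds<\infty$, which is the Lorentz condition $L^{n,1}$. Theorems \ref{t1} and \ref{t2} give this, in every dimension, when $s^{1/n}\kappa(s)$ is nondecreasing. We do not prove it for general $\kappa$. In particular we do not settle the range $n-1<q\le n$ in (2) when $n\ge3$.
\end{enumerate}

We now describe the proof. The argument of \cite{LZZ} uses the Sobolev inequality of Guo, Phong, Song and Sturm \cite{GPSS} and Guedj and T\^o \cite{GT}, whose exponent is below the Euclidean one. We need the Euclidean exponent. At that exponent the Sobolev constant is not controlled even by bounds on the volume density \cite{Sob}. We therefore let it depend on the quantity to be estimated,
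\[
\Theta=\|F\|_\infty+\max_M\log\tr_{\omega_0}\omega_\varphi ,
\]
and show that it is at most $C\Theta$ (Theorem \ref{sob}). The rest of the proof keeps every loss linear in $\Theta$, with a small coefficient, so that it can be absorbed.

One loss is not of this kind. The Bochner formula for $|\nabla F|^2$ needs the weight $e^{F/2}$ of \cite{CC1}, and this costs a factor exponential in $\osc F$. We remove the weight gradually, one unit strip of values of $F$ at a time (Theorem \ref{grad}). These two theorems are the main new ingredients. For surfaces we add a bound on the Ricci curvature with plurisubharmonic weights (Proposition \ref{ricci}).

Several other tools are borrowed. The comparison with auxiliary Monge--Amp\`ere equations comes from \cite{CC1} and was developed in \cite{GPT,GPSS}. The weighted trace in Proposition \ref{start} is that of \cite{CC1}, and the integration by parts there goes back to Chen and He \cite{CH}. Estimating $\nabla F$ before the trace follows \cite{LZZ}. Level iteration with a Dirichlet inequality on small sets is used in \cite{CLWZ}.

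The paper is arranged as follows. Section 2 proves the Sobolev inequality. Sections 3 and 4 estimate $F$ and $\nabla F$. Section 5 proves Theorem \ref{t1} and Corollary \ref{c1}, and Section 6 proves Theorem \ref{t2}. Section 7 gives the examples which complete Theorem \ref{t3}.

\section{The Sobolev constant and the distortion of the metric}

From now on $\Delta$, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to $\omega_\varphi$, and a subscript $0$ refers to $\omega_0$. We use $\Delta u=g_\varphi^{i\bar j}u_{i\bar j}$ and $\langle\nabla u,\nabla v\rangle=\operatorname{Re}g_\varphi^{i\bar j}u_iv_{\bar j}$. Put $T=\tr_0\omega_\varphi$ and $\theta=\log T$. Since $\int T\,d\mu_0=n$, we have $\Theta\ge\max\theta\ge\log n$. Every eigenvalue of $\omega_\varphi$ lies between $e^FT^{1-n}$ and $T$, so
\begin{equation}\label{crude}
e^{-n\Theta}\omega_0\le\omega_\varphi\le e^{\Theta}\omega_0,\qquad \tr_\varphi\omega_0\le e^{n\Theta}.
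\end{equation}
The goal of this section is the following result, which assumes nothing about curvature or entropy.

\begin{thm}\label{sob}
There are $s_0,\Theta_0,C_0>0$, depending only on $(M,\omega_0)$, with the following property. Suppose $\Theta\ge\Theta_0$ and put $S=C_0\Theta$. Let $\eta\ge0$ be Lipschitz with $\mu(\eta>0)\le s_0$. Then
\begin{equation}\label{weak}
\tau^2\mu(\eta\ge\tau)^{1-\frac1n}\le S\int_{\{\eta<\tau\}}|\nabla\eta|^2d\mu\qquad\text{for all }\tau>0 .
\end{equation}
If $W\ge0$ satisfies $\int_EW\,d\mu\le\eps\mu(E)^{1-1/n}$ for all Borel sets $E\subset\{\eta>0\}$, then
\begin{equation}\label{hardy}
\int W\eta^2d\mu\le16\,\eps S\int|\nabla\eta|^2d\mu .
\end{equation}
\end{thm}

We use three classical facts about a compact K\"ahler manifold $(X,\chi)$, with its volume measure normalized to have mass one.
\begin{itemize}
\item For smooth $f>0$ with $\int f=1$, there is a potential $\psi$ with $\chi_\psi^n=f\chi^n$ \cite{Yau}.
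\item There are $\alpha_0,C>0$ with $\int e^{-\alpha_0\psi}\le C$ for all potentials $\psi$ \cite{Tian}.
\item The oscillation of $\psi$ is bounded in terms of $\|f\|_{L^{3/2}}$ \cite{Kol}.
\end{itemize}
The next lemma is known, see for instance \cite{Elem}. We include a short comparison argument in the style of \cite{GL}.

\begin{lem}\label{log}
If $\chi_\psi^n=f\chi^n$, then $\osc\psi\le C(X,\chi)(1+\log\|f\|_{L^2})$.
\end{lem}

\begin{proof}
Let $E=\{\psi\le-t\}$. By H\"older's inequality, $\|f1_E\|_{L^{3/2}}\le C\|f\|_{L^2}e^{-\alpha_0t/6}$. This is less than $2^{-n-1}$ for some $t\le C(1+\log\|f\|_{L^2})$. Choose a smooth $h>0$ with $h\ge2^nf$ on $E$, $\int h=1$ and $\|h\|_{L^{3/2}}\le2$. The solution of $\chi_{\psi'}^n=h\chi^n$ has $\osc\psi'\le C$. At a minimum point of $\psi-\psi'/2$ we have $\chi_\psi>\frac12\chi_{\psi'}$, hence $f>2^{-n}h$. That point is therefore outside $E$, and $\psi\ge-t-C$ everywhere.
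\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
Let $\Omega\subset M$ be a smoothly bounded open set with $s=\mu(\Omega)\le s_0$, and let $\lambda_1$ be its first Dirichlet eigenvalue. We first show that
\begin{equation}\label{fk}
1\le C\Theta\,s^{1/n}\lambda_1 .
\end{equation}
Take a first eigenfunction $u\ge0$ with $\max u=u(x_0)=1$, so that $\Delta u\ge-\lambda_1$. Fix $r_0$ such that every point is the center of a holomorphic coordinate ball of radius $2r_0$ on which $\frac12\omega_0\le\ddb|z|^2\le2\omega_0$. Define $r$ by $r^2=e^{(n+1)\Theta}s^{1/n}$.

Suppose $r>r_0$, so that $\log(1/s)\le C\Theta$. Choose a smooth $h$ with $0<h\le1$, $h=1$ on $\Omega$, and $m^n:=\int h^nd\mu\le2s$. Solve $\omega_\psi^n=m^{-n}h^n\omega_\varphi^n$. Lemma \ref{log} gives $\osc\psi+\osc\varphi\le C\Theta$. For small $s_0$ we have $m\le\frac12$, and the arithmetic--geometric mean inequality gives
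\[
\Delta(\psi-\varphi)=\tr_\varphi\omega_\psi-n\ge n/m-n\ge1/m\quad\text{on }\Omega .
\]
The maximum principle for $u+\lambda_1m(\psi-\varphi)$ yields \eqref{fk}.

Suppose $r\le r_0$. Let $B=\{|z|<r\}$ be centered at $x_0$. Identify $B$ through $z/r$ with the unit ball in $\mathbb C^n\subset\mathbb P^n$, and let $\chi=\ddb\log(1+|z/r|^2)$ be the Fubini--Study form. On $\Omega\cap B$ the volume form $s^{-1}\omega_\varphi^n$ has bounded mass. Its density with respect to $\chi^n$ is at most $Ce^{\Theta}r^{2n}/s\le e^{C\Theta}$. So for a fixed $c>0$ there is a smooth positive volume form on $\mathbb P^n$, of mass $\int\chi^n$ and density at most $e^{C\Theta}$, which dominates $c^ns^{-1}\omega_\varphi^n$ on $\Omega\cap B$. Write it as $\chi_\psi^n$ and put $b=\psi+\log(1+|z/r|^2)$. Then $\osc_Bb\le C\Theta$ by Lemma \ref{log}, and $\Delta b\ge cs^{-1/n}$ on $\Omega\cap B$.

The function $u-|z|^2/r^2$ equals $1$ at $x_0$ and is nonpositive on $\partial(\Omega\cap B)$. By \eqref{crude} its Laplacian is at least $-\lambda_1-2e^{-\Theta}s^{-1/n}$. Adding a multiple of $b$ and applying the maximum principle, we get
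\[
1\le C\Theta\big(\lambda_1s^{1/n}+2e^{-\Theta}\big).
\]
For large $\Theta_0$ this proves \eqref{fk}.

The rest is the truncation argument of \cite{BCLS}. By exhaustion, \eqref{fk} gives $\int\eta^2\le C\Theta\mu(\eta>0)^{1/n}\int|\nabla\eta|^2$. Put $V_j=\mu(\eta\ge2^j)$ and $K=\sup_{j\in\mathbb Z}4^jV_j^{1-1/n}<\infty$. Applying this inequality to $(\eta-2^j)_+$ gives
\[
4^jV_{j+1}\le C\Theta V_j^{1/n}\int|\nabla\eta|^2\le C\Theta\,(4^{-j}K)^{\frac1{n-1}}\int|\nabla\eta|^2 .
\]
Multiply by $4^{j/(n-1)}$ and take the supremum over $j$. This gives $K\le C\Theta\int|\nabla\eta|^2$, and \eqref{weak} follows on replacing $\eta$ by $\min(\eta/\tau,1)$. Finally, \eqref{weak} for $(\eta-2^{j-1})_+$ gives
\[
\int W\eta^2\le\eps\sum_j4^{j+1}V_j^{1-\frac1n}\le16\,\eps S\sum_j\int_{\{2^{j-1}<\eta<2^j\}}|\nabla\eta|^2 ,
\]
which is \eqref{hardy}.
\end{proof}

\section{The entropy and the volume ratio $\omega_\varphi^n/\omega_0^n$}

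Sections 3--6 form one argument by contradiction. In view of \eqref{crude}, if Theorem \ref{t1} or Theorem \ref{t2} fails, there is a sequence of potentials satisfying \eqref{H}, with a fixed $\vt$, such that
\[
\Theta/(1+\Ent(\varphi))\to\infty .
\]
In the case of Theorem \ref{t2} the entropy is also bounded. We omit the index of the sequence, use $o(\cdot)$ along it, and discard finitely many terms when needed. In Sections 3--5, constants $C$ depend only on $(M,\omega_0,\vt)$.

Put $\gamma=1$ if $n\ge3$ and $\gamma=\frac12$ if $n=2$. Under the hypothesis of either theorem, $\int_1^\infty\ell^{\gamma-1}\vt(2^{-\ell})\,d\ell<\infty$. Since $\vt$ is monotone, it follows that
\begin{equation}\label{D}
\cD(L):=\sum_{i\ge0}(2^iL)^\gamma\,\vt\big(2^{-2^iL}\big)\longrightarrow0\qquad\text{as }L\to\infty .
\end{equation}
In particular $\vt(2^{-L})=o(L^{-\gamma})$. Under \eqref{dini} we have $\vt(2^{-L})=o(1/L)$ in every dimension.

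\begin{prop}\label{F}
We have $\|F\|_\infty+\|\varphi\|_\infty=o(\Theta)$ and $\int|\nabla F|^2d\mu\le C\Theta$. In particular $\max\theta=\Theta-o(\Theta)$.
\end{prop}

\begin{proof}
Fix $\lambda\ge1$ with $\lambda\omega_0\pm\rho\ge\omega_0$, and put $u_\pm=\pm F-\lambda\varphi$. By \eqref{system},
\begin{equation}\label{upm}
\Delta u_\pm\ge-|R|-\lambda n+\tr_\varphi\omega_0 .
\end{equation}
We have $\int|F|\,d\mu\le\Ent(\varphi)+1$. Jensen's inequality gives
\[
\alpha_0\int(-\varphi)\,d\mu\le\Ent(\varphi)+\log\int e^{-\alpha_0\varphi}d\mu_0 .
\]
Therefore
\begin{equation}\label{markov}
\mu(u_\pm\ge t)\le C(1+\Ent(\varphi))/t\qquad\text{for }t>0 .
\end{equation}

Put $\vt_1(s)=s^{1/n-1}\int_0^sR^*$. We claim that for integers $L\ge1$,
\begin{equation}\label{sum1}
\sum_{k>L}\vt_1(2^{-k})\le C\cD(L).
\end{equation}
For $n\ge3$ this follows from $\vt_1\le\vt$, which is the Cauchy--Schwarz inequality. For $n=2$, Hardy's inequality gives
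\[
\sum_{k>L}\vt_1(2^{-k})^2\le C\int_0^{2^{-L}}\Big(\frac1s\int_0^sR^*\Big)^2ds\le C\int_0^{2^{-L}}(R^*)^2\le C\vt(2^{-L})^2 .
\]
Apply this with $2^iL$ in place of $L$, and use Cauchy--Schwarz on each block $2^iL<k\le2^{i+1}L$, to get \eqref{sum1}.

Let $u=u_\pm$, and suppose $\mu(u>t)\le s\le s_0$. Test \eqref{upm} with $\min((u-t)_+,d)$ and apply \eqref{weak}. This gives
\[
d^2\mu(u\ge t+d)^{1-\frac1n}\le Sd\,s^{1-\frac1n}\big(\vt_1(s)+\lambda ns^{1/n}\big).
\]
So $d=2S(\vt_1(s)+\lambda ns^{1/n})$ gives $\mu(u>t+d)\le s/2$. Start at $s=2^{-L-1}$ by \eqref{markov}, and iterate. For every large integer $L$ we obtain
\[
\max u_\pm\le C2^L(1+\Ent(\varphi))+C\Theta\big(\cD(L)+2^{-L/n}\big).
\]
Hence $\max u_\pm\le o(\Theta)$. This proves the first claim, because $\pm F\le u_\pm$ and $-2\lambda\varphi=u_++u_-$. For the second, $\int\tr_\varphi\omega_0\,d\mu=n$ gives $\int|\nabla F|^2d\mu=\int F(R-\tr_\varphi\rho)\,d\mu\le C\|F\|_\infty$.
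\end{proof}

\section{The gradient of the volume ratio on small sets}

We rescale the measure by setting $\nu=S^n\mu$. Then \eqref{weak} and \eqref{hardy} hold for $\nu$ with $S$ replaced by $1$. Choose integers $k_0\ge8n^2\Theta$ such that $\Theta\vt(2^{-k_0/2})\to0$. By the decay of $\vt$ noted after \eqref{D}, we can arrange that
\begin{equation}\label{k0}
k_0\le C\Theta\ \text{ under \eqref{dini}},\qquad k_0=o(\Theta^2)\ \text{ under \eqref{dini2}}.
\end{equation}
For real $k\ge k_0$ put
\[
\sigma_k=\Theta\,\vt(2^{-k/2})+2^{-k/(4n)} .
\]
This is nonincreasing in $k$, and $\sigma_{k_0}=o(1)$. For a sequence, let $\|\cdot\|_*$ be the supremum norm if $n\ge3$ and the $\ell^1$ norm if $n=2$. Define
\[
I_k=2^{(n-1)k}\sup\Big\{\int_E\big(|\nabla F|^2+e^{n\Theta}\big)\,d\nu:\ \nu(E)\le2^{-nk}\Big\}.
\]
The result of this section is the following.

\begin{thm}\label{grad}
There is an integer $k_1$ with $4k_0\le k_1\le Ck_0$ such that $\|(I_k)_{k\ge L}\|_*\le C\sigma_{L/4}^2$ for all integers $L\ge k_1$.
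\end{thm}

Fix a smooth function $B:\mathbb R\to(-\infty,0]$ with $0\le B'\le\frac12$, $B=0$ on $[0,\infty)$ and $B'=\frac12$ on $(-\infty,-1]$. For $m\in\mathbb Z$ put
\[
U_m=e^{B(F-m)}|\nabla F|^2 .
\]
For large $m$ this is a small multiple of the quantity $e^{F/2}|\nabla F|^2$ of \cite{CC1}. For $m\le\min F$ it is $|\nabla F|^2$. Moreover
\begin{equation}\label{Um}
U_{m-1}\le2U_m,\qquad U_m\le\min\big(1,e^{(F+1-m)/2}\big)|\nabla F|^2 .
\end{equation}
The point of the next lemma is that its constant does not depend on $m$.

\begin{lem}\label{cacc}
Let $U=U_m$ and $W=|R|+e^{n\Theta}$. For every $t>0$,
\[
\int_{\{U>2t\}}|\nabla\sqrt U|^2d\nu\le C\int_{\{U>t\}}(U^2+W^2)\,d\nu .
\]
\end{lem}

\begin{proof}
We use covariant derivatives of $\omega_\varphi$ in a unitary frame, and evaluate $B,B',B''$ at $F-m$. Put
\[
P_{ij}=F_{,ij}+B'F_iF_j,\qquad Q_{i\bar j}=F_{i\bar j},\qquad Z=e^B(|P|^2+|Q|^2).
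\]
Since $U_i=e^B(P_{ij}F_{\bar j}+Q_{i\bar j}F_j)$, we have $|\nabla\sqrt U|^2\le Z/2$ where $U>0$. The Bochner formula and $\Ric(\omega_\varphi)=\rho-\ddb F$ give
\begin{align*}
e^{-B}\Delta U={}&|P|^2+|Q|^2+(2B'-1)Q_{i\bar j}F_{\bar i}F_j+B''|\nabla F|^4\\
&+B'|\nabla F|^2\Delta F+\rho_{i\bar j}F_{\bar i}F_j+2\langle\nabla\Delta F,\nabla F\rangle .
\end{align*}
The coefficients $2B'-1$ and $B''$ vanish unless $F-m\ge-1$. On that set $B\ge-\frac12$, so $e^B|\nabla F|^4\le2U^2$. Also $|\Delta F|+|\rho|\le CW$ by \eqref{system} and \eqref{crude}. Hence
\[
\Delta U\ge\tfrac12Z-C(U^2+W^2)+2e^B\langle\nabla\Delta F,\nabla F\rangle .
\]
Test this with $\zeta(U)=\min((U-t)_+/t,1)$. The left side gives $-\int\zeta'|\nabla U|^2$. Since $e^B\le1$, the last term satisfies
\begin{align*}
-2\int\zeta e^B\langle\nabla\Delta F,\nabla F\rangle
&=2\int\Delta F\big(\zeta e^B\Delta F+\zeta B'U+\zeta'e^B\langle\nabla U,\nabla F\rangle\big)\\
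&\le C\int\zeta(U^2+W^2)+\int\zeta'|\nabla U|^2+C\int\zeta'UW^2 .
\end{align*}
As $\zeta'U\le2\cdot1_{\{U>t\}}$, we get $\int\zeta Z\le C\int_{\{U>t\}}(U^2+W^2)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
For a function $U\ge0$ define
\[
a_j(U)=2^j\nu(U>2^j)^{1/n},\qquad \cN_k(U)=\|(a_j(U))_{j\ge k}\|_* .
\]

\emph{Step 1. A recursion which is uniform in $m$.} Let $U=U_m$, $k\ge k_0$ and $E=\{U>2^k\}$. By \eqref{Um} and Proposition \ref{F}, $\mu(E)\le C\Theta2^{-k}\le2^{-k/2}\le s_0$. By \eqref{H} and $k_0\ge8n^2\Theta$,
\[
\int_EW^2d\nu\le2S^2\big(\vt(\mu(E))^2+e^{2n\Theta}\mu(E)^{2/n}\big)\nu(E)^{1-\frac2n}\le C\sigma_k^2\,(2^{-k}\cN_k)^{n-2}.
\]
Here and below $\cN_k^{n-2}=1$ if $n=2$. Splitting into dyadic levels,
\[
\int_EU^2d\nu\le4\sum_{j\ge k}2^{-(n-2)j}a_j^n\le C2^{-(n-2)k}\cN_k^n .
\]
For $j\ge k_0$, apply \eqref{weak} to $(\sqrt U-2^{j/2})_+$ with $\tau=(\sqrt2-1)2^{j/2}$. This gives
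\[
a_{j+1}^{n-1}\le C2^{(n-2)j}\int_{\{2^j<U<2^{j+1}\}}|\nabla\sqrt U|^2d\nu .
\]
If $n\ge3$, we apply Lemma \ref{cacc} with $t=2^{j-1}$ and take the supremum over $j\ge k+1$. If $n=2$, we first sum over $j\ge k+1$ and then apply the lemma with $t=2^k$. In both cases
\[
\cN_{k+2}^{n-1}\le C\big(\cN_k^n+\sigma_k^2\cN_k^{n-2}\big).
\]
By Young's inequality there is a fixed $\delta\in(0,1)$ such that, for all $m$ and all $k\ge k_0$,
\begin{equation}\label{rec}
\cN_k(U_m)\le2\delta\quad\Longrightarrow\quad\cN_{k+2}(U_m)\le\tfrac18\cN_k(U_m)+C\sigma_k^2\le\tfrac12\delta .
\end{equation}
The last inequality uses $\sigma_{k_0}=o(1)$.

\emph{Step 2. Removing the weight.} By \eqref{Um}, $\cN_{k+1}(U_{m-1})\le2\cN_k(U_m)$. Combining this with \eqref{rec}, we have for $k\ge k_0$
\begin{equation}\label{step}
\cN_k(U_m)\le\delta\quad\Longrightarrow\quad\cN_{k+3}(U_{m-1})\le\tfrac12\delta .
\end{equation}
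By \eqref{Um} and Proposition \ref{F},
\[
a_j(U_m)^n\le C2^{(n-1)j}S^n\,\Theta\,e^{(\Theta+1-m)/2}.
\]
So there is a positive integer $m_1\le Ck_0$ such that $\sum_{j=k_0}^{k_0+2}a_j(U_m)\le\delta/2$ for all $m\ge m_1$.

For very large $m$ we have $U_m\le1$, and so $\cN_{k_0}(U_m)=0$. By \eqref{step} and the choice of $m_1$, the bound $\cN_{k_0}(U_m)\le\delta$ passes from $m$ to $m-1$ as long as $m>m_1$. Hence $\cN_{k_0}(U_{m_1})\le\delta$. Now apply \eqref{step} another $m_1+\lceil\Theta\rceil$ times, giving up three levels each time. Since $\min F\ge-\Theta$, we arrive at
\[
\cN_{k_*}(|\nabla F|^2)\le\delta,\qquad k_*=k_0+3(m_1+\lceil\Theta\rceil)\le Ck_0 .
\]

\emph{Step 3. Conclusion.} Let $a_j$ and $\cN_k$ now refer to $|\nabla F|^2$. Then \eqref{rec} applies for all $k\ge k_*$. Iterating it from a level in $[k/2,k/2+2)$ gives
\[
\cN_k\le C\big(2^{-3k/4}+\sigma_{k/2}^2\big)\le C\sigma_{k/2}^2\qquad\text{for }k\ge2k_* .
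\]
Put $k_1=4k_*$, and let $L\ge k_1$ and $J=\lceil L/2\rceil$. Since $e^{n\Theta}\le2^J$,
\[
|\nabla F|^2+e^{n\Theta}\le2^{J+1}+\sum_{j\ge J}2^{j+1}1_{\{|\nabla F|^2>2^j\}} .
\]
Therefore
\[
I_k\le2^{J+1-k}+2\sum_{j\ge J}\min\big(2^{j-k},\,a_j^n2^{-(n-1)(j-k)}\big).
\]
For every $a\ge0$ we have $\sum_{l\in\mathbb Z}\min(2^l,a^n2^{-(n-1)l})\le Ca$. If $n\ge3$, use this for the sum over $j$, with $a=\cN_J$. If $n=2$, sum over $k$ first, with $a=a_j$. In both cases
\[
\|(I_k)_{k\ge L}\|_*\le C(2^{-L/2}+\cN_J)\le C\sigma_{L/4}^2 .\qedhere
\]
\end{proof}

\section{$C^{1,1}$ bound of the K\"ahler potential}

In this section we prove Theorem \ref{t1}. We start from the Aubin--Yau inequality
\begin{equation}\label{AY}
\Delta\theta\ge-T^{-1}\tr_0\Ric(\omega_\varphi)-C\tr_\varphi\omega_0 .
\end{equation}
Since $\Ric(\omega_\varphi)=\rho-\ddb F$ and $T^{-1}\le\tr_\varphi\omega_0$, it gives
\begin{equation}\label{AY2}
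\Delta\theta\ge T^{-1}\Delta_0F-C\tr_\varphi\omega_0 .
\end{equation}
For Lipschitz $h$, integration by parts with respect to $\omega_0$ gives
\begin{equation}\label{ibp}
-\int hT^{-1}\Delta_0F\,d\mu=\int T^{-1}\langle\nabla F,\nabla h+h\nabla F-h\nabla\theta\rangle_0\,d\mu .
\end{equation}
We also use that $|\nabla u|_0^2\le T|\nabla u|^2$ for every function $u$.

The first proposition holds in the setting of either theorem. It says that $\theta$ rises very little once its superlevel set is small enough.

\begin{prop}\label{finish}
There is a constant $C_*$ such that $\mu(\theta>t)\le2^{-C_*k_0}$ implies $\max\theta\le t+o(\Theta)$.
\end{prop}

\begin{proof}
Choose $C_*$ so that the assumption gives $\nu(\theta>t)\le2^{-nk_1}$. Suppose that $\nu(\theta>t')\le2^{-nk}$ for some $t'$ and some $k\ge k_1$. Put $\eta=(\theta-t')_+$ and $W=|\nabla F|^2+e^{n\Theta}$. Testing \eqref{AY2} with $\eta$ and using \eqref{ibp}, we find
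\[
\int|\nabla\eta|^2d\nu\le\int\big((1+\eta)|\nabla F||\nabla\eta|+\eta|\nabla F|^2+Ce^{n\Theta}\eta\big)\,d\nu .
\]
Hence $\int|\nabla\eta|^2d\nu\le C\int_{\{\eta>0\}}(1+\eta^2)W\,d\nu$.

By Theorem \ref{grad}, every $E\subset\{\eta>0\}$ satisfies $\int_EW\,d\nu\le C\sigma_{k_0}^2\nu(E)^{1-1/n}$. Since $\sigma_{k_0}=o(1)$, the term $\eta^2W$ is absorbed by \eqref{hardy}. Thus $\int|\nabla\eta|^2d\nu\le C2^{-(n-1)k}I_k$, and \eqref{weak} gives
\[
\nu\big(\theta>t'+C\sqrt{I_k}\big)\le2^{-n(k+1)} .
\]
By induction, $\max\theta\le t+C\sum_{k\ge k_1}\sqrt{I_k}$. We split the sum into blocks $2^ik_1\le k<2^{i+1}k_1$, using Cauchy--Schwarz on each block if $n=2$. Theorem \ref{grad} and \eqref{D} give
\[
\sum_{k\ge k_1}\sqrt{I_k}\le C\sum_{i\ge0}(2^ik_1)^\gamma\sigma_{2^ik_1/4}\le C\Theta\,\cD(k_1/8)+o(1)=o(\Theta).\qedhere
\]
\end{proof}

It remains to reach such a small set at a level well below $\Theta$.

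\begin{prop}\label{start}
Assume \eqref{dini} and put $c=\frac1{4n}$. For each fixed $p\ge1$, all but finitely many terms of the sequence satisfy
\[
\mu\big(\theta>(1-c)\Theta\big)\le e^{-cp\Theta/4}.
\]
\end{prop}

\begin{proof}
Put $\alpha=p+2$ and $w=\theta-\alpha F-\lambda\varphi$. By \eqref{system} and \eqref{AY2}, we can fix $\lambda=\lambda(p)$ so large that
\begin{equation}\label{w}
\Delta w\ge T^{-1}\Delta_0F-\alpha|R|-\lambda n .
\end{equation}
By Proposition \ref{F}, $\|w-\theta\|_\infty=o(\Theta)$ and $\int T\,d\mu\le e^{o(\Theta)}$. Let $t=(1-2c)\Theta$ and $\Omega=\{w>t\}$. Then $T\ge e^{t-o(\Theta)}$ on $\Omega$, so
\[
\mu(\Omega)\le e^{-t+o(\Theta)}\le e^{-\Theta/2}.
\]
The standard gradient estimate for Poisson's equation gives
\[
|\nabla\varphi|_0^2\le C\|\varphi\|_\infty\big(\|\Delta_0\varphi\|_\infty+\|\varphi\|_\infty\big)\le e^{\Theta+o(\Theta)} .
\]
Put $W=\alpha|R|+\lambda n+\lambda^2T^{-1}|\nabla\varphi|_0^2$. For $E\subset\Omega$ we get $\int_EW\,d\mu\le\eps\mu(E)^{1-1/n}$, where
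\[
\eps=\alpha\,\vt(e^{-\Theta/2})+\exp\Big(2c\Theta-\frac{(1-2c)\Theta}n+o(\Theta)\Big).
\]
By \eqref{dini} and the choice of $c$, we have $\eps\Theta\to0$.

Test \eqref{w} with $h=(e^{p(w-t)}-1)_+$. On $\Omega$ we have $\nabla h=p(h+1)\nabla w$. Substitute $\nabla\theta=\nabla w+\alpha\nabla F+\lambda\nabla\varphi$ in \eqref{ibp}, and put $Y^2=T^{-1}|\nabla F|_0^2\le|\nabla F|^2$. On $\Omega$ the integrand on the right of \eqref{ibp} equals
\[
T^{-1}\Big(\big(p(h+1)-h\big)\langle\nabla F,\nabla w\rangle_0-(\alpha-1)h|\nabla F|_0^2-\lambda h\langle\nabla F,\nabla\varphi\rangle_0\Big).
\]
This is at most
\[
\tfrac p2(h+1)\big(|\nabla w|^2+Y^2\big)-phY^2+\lambda^2hT^{-1}|\nabla\varphi|_0^2 .
\]
It follows that
\[
\frac p2\int_\Omega(h+1)|\nabla w|^2d\mu\le\frac p2\int|\nabla F|^2d\mu+\int hW\,d\mu .
\]
Let $\eta=(e^{p(w-t)/2}-1)_+$. On $\Omega$ we have $|\nabla\eta|^2=\frac{p^2}4(h+1)|\nabla w|^2$ and $h\le2\eta^2+1$. Since $\eps S\to0$, the term $\eta^2W$ is absorbed by \eqref{hardy}. Proposition \ref{F} then gives $\int|\nabla\eta|^2d\mu\le Cp^2\Theta$.

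Where $\theta>(1-c)\Theta$, we have $w-t\ge c\Theta/2$ and so $\eta\ge e^{cp\Theta/4}-1$. By \eqref{weak}, the measure of this set is at most $Cp^2\Theta^2e^{-cp\Theta/2}$, which is eventually less than $e^{-cp\Theta/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{k0}, $k_0\le C\Theta$. So we can fix $p$ with $e^{-cp\Theta/4}\le2^{-C_*k_0}$ along the sequence. Propositions \ref{start} and \ref{finish} give $\max\theta\le(1-c)\Theta+o(\Theta)$. This contradicts Proposition \ref{F}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $\mathcal K$ be the K-energy, normalized by $\mathcal K(0)=0$, and let $d_2$ be the Mabuchi distance, both defined with probability measures. Let $\underline R$ be the average of $R$. Chen's inequality \cite{Chen09} states that
\[
\mathcal K(\varphi)\le d_2(0,\varphi)\,\|R-\underline R\|_{L^2(\mu)} .
\]
The linear path gives $d_2(0,\varphi)\le\|\varphi\|_\infty$. The decomposition formula of \cite{Chen00} gives $|\mathcal K(\varphi)-\Ent(\varphi)|\le C\|\varphi\|_\infty$. So for any modulus, \eqref{H} implies
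\begin{equation}\label{entphi}
\Ent(\varphi)\le C(M,\omega_0)\,(1+\vt(1))\,\|\varphi\|_\infty .
\end{equation}
Now apply Theorem \ref{t1}.
\end{proof}

\section{A weighted bound of the Ricci curvature on surfaces}

In this section $n=2$, $\vt$ satisfies \eqref{dini2}, and $\Ent(\varphi)\le A$. Constants may also depend on $A$. Proposition \ref{start} is no longer available, and we replace it by the following.

\begin{prop}\label{gauss}
There are $c,C>0$ such that $\mu(\theta>t)\le Ce^{-ct^2}$ for all $t\ge0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{gauss}, Proposition \ref{finish} applies with $t=C\sqrt{k_0}$. This is $o(\Theta)$ by \eqref{k0}. So $\max\theta=o(\Theta)$, which contradicts Proposition \ref{F}.
\end{proof}

To prove Proposition \ref{gauss} we need a version of the comparison argument of \cite{CC1,GPT}.

\begin{lem}\label{comp}
Let $u$ be smooth with $\Delta u\ge-f+b\tr_\varphi\omega_0$, where $f\ge0$ is continuous and $b$ is a constant. If $\|f\|_{L^2(\{u\ge t\},\mu)}<m\le b$, then $u\le t-m\psi$ for some potential $\psi$.
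\end{lem}

\begin{proof}
Choose a smooth $h>0$ with $h>f$ on $\{u\ge t\}$ and $\|h\|_{L^2(\mu)}=m$. Solve $\omega_\psi^2=m^{-2}h^2\omega_\varphi^2$. Then $\Delta(m\psi)\ge2h-m\tr_\varphi\omega_0$, so $\Delta(u+m\psi)>0$ on $\{u\ge t\}$. Hence $u+m\psi$ attains its maximum at a point where $u<t$. Since $\psi\le0$, this maximum is less than $t$.
\end{proof}

Apply the lemma to \eqref{upm} with $m=\min(1,\alpha_0/2)$. By \eqref{markov}, \eqref{H} and $\vt(0+)=0$, its hypothesis holds for a fixed $t$. So $\pm F\le C-m\psi_\pm$ for two potentials $\psi_\pm$, and $\int e^{2|F|}d\mu_0\le C$. By Lemma \ref{log} and Cauchy--Schwarz,
\begin{equation}\label{basic}
\|\varphi\|_\infty+\|F\|_{L^2(\mu)}+\int e^{-\alpha_0\psi/2}d\mu\le C\qquad\text{for every potential }\psi .
\end{equation}

\begin{prop}\label{ricci}
For every potential $\psi$ we have $\int(1-\psi)\,|\Ric(\omega_\varphi)|^2d\mu\le C$.
\end{prop}

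\begin{proof}
Solve $\Delta G-G=\tr_\varphi\rho$. With $\lambda$ as in \eqref{upm}, we have $\Delta(\pm G-\lambda\varphi)\ge\pm G-2\lambda$. The maximum principle and \eqref{basic} give $\|G\|_\infty\le C$. Put $H=F-G$ and $\beta=\rho-\ddb G$. Then
\[
\Ric(\omega_\varphi)=\beta-\ddb H,\qquad\tr_\varphi\beta=-G,\qquad\Delta H=-R-G .
\]
Multiplying the equations for $G$ and $H$ by these functions and using \eqref{basic}, we get $\int(|\nabla G|^2+|\nabla H|^2)\,d\mu\le C$.

Put $\Psi=1+\|\varphi\|_\infty+\varphi-\psi$. Then $1-\psi\le\Psi\le C-\psi$ and $\ddb\Psi=\omega_\varphi-\omega_\psi$. For every smooth $u$,
\begin{equation}\label{sign}
-\int\Psi(\ddb u)^2=\int\sqrt{-1}\partial u\wedge\bar\partial u\wedge(\omega_\varphi-\omega_\psi)\le C\int|\nabla u|^2d\mu .
\end{equation}
Taking $u=H$ gives $-\int\Psi(\ddb H)^2\le C$. Taking $u=G$ gives
\[
-\int\Psi\beta^2\le-\int\Psi\rho^2+2\int G\,\rho\wedge(\omega_\varphi-\omega_\psi)+C\le C .
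\]
Here we used that $G$ is bounded and that $\int\omega_0\wedge(\omega_\varphi+\omega_\psi)$ is cohomological.

Next, by \eqref{H}, \eqref{basic} and \eqref{D},
\[
\int(-\psi)R^2d\mu\le\int_0^\infty\vt\big(\min(1,Ce^{-\alpha_0t/2})\big)^2dt\le C\big(\vt(1)^2+\cD(1)^2\big).
\]
Hence $\int\Psi(R^2+G^2)\,d\mu\le C$. Finally, every real $(1,1)$-form $\xi$ on a surface satisfies
\[
|\xi|^2\omega_\varphi^2=(\tr_\varphi\xi)^2\omega_\varphi^2-2\xi^2 .
\]
Apply this to $\xi=\beta$ and to $\xi=\ddb H$, and integrate against $\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
By \eqref{AY}, $\Delta\theta\ge-|\Ric(\omega_\varphi)|-C_1\tr_\varphi\omega_0$. By Proposition \ref{ricci} we can fix a constant $b\ge\max(C_1,1)$ with $\|\Ric(\omega_\varphi)\|_{L^2(\mu)}\le b/2$. Put
\[
u=\theta-(C_1+b)\varphi\ge\theta,\qquad f=|\Ric(\omega_\varphi)|+4b .
\]
Then $\Delta u\ge-f+b\tr_\varphi\omega_0$. By Proposition \ref{ricci} and \eqref{basic}, there is $C_2\ge1$ with $\int(-\psi)f^2d\mu\le C_2$ for all potentials $\psi$.

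We have $\int T\,d\mu_0=2$, and both $\|e^F\|_{L^2(\mu_0)}$ and $\|\varphi\|_\infty$ are bounded. So there is a fixed $t_0$ with $\mu(u\ge t_0)\le\frac1{100}$. Then $\|f\|_{L^2(\{u\ge t_0\})}<b$.

Put $m_j=2^{-j}b$ and $t_{j+1}=t_j+5C_2/m_j$. Suppose $\|f\|_{L^2(\{u\ge t_j\})}<m_j$. By Lemma \ref{comp}, there is a potential $\psi_j$ with
\[
\{u\ge t_{j+1}\}\subset\{-\psi_j\ge5C_2/m_j^2\}.
\]
Therefore $\int_{\{u\ge t_{j+1}\}}f^2d\mu\le m_j^2/5<m_{j+1}^2$, and the induction continues. The same inclusion and \eqref{basic} give $\mu(u\ge t_{j+1})\le Ce^{-c4^j}$. Since $t_{j+1}\le C2^j$, the proposition follows.
\end{proof}

\section{Some examples}

In this section we prove Theorem \ref{t3}. Theorems \ref{t1} and \ref{t2} show that (3) implies (1), and \eqref{entphi} shows that (1) implies (2). We assume that (3) fails and construct a counterexample to (2). We may take $\vt(1)=1$.

Adding $\ddb$ of a fixed function to $\omega_0$ does not affect (2). So we may assume that $\omega_0=\ddb|z|^2$ on a coordinate ball $\{|z|^2<2e^{-N_0}\}$, with $N_0\ge2$ an integer. Let $h$ be a smooth function with compact support in $(-\infty,-N_0)$ and $0\le h\le1$. Put $t=\log|z|^2$, and define $x=x(t)$ by
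\[
dx/dt=1+h(x),\qquad x=t\ \text{ for }t\ge-N_0 .
\]
Let $P'(t)=e^{x(t)}$. The form $\omega_h=\ddb P(\log|z|^2)$ has eigenvalues $e^{x-t}$, with multiplicity $n-1$, and $(1+h)e^{x-t}$. Moreover
\[
x-t=-\int_x^\infty\frac h{1+h}\le0 .
\]
So $\omega_h$ is a constant multiple of $\omega_0$ near the origin. Near the boundary of the ball, $P-|z|^2$ is constant. Hence $\omega_h$ extends by $\omega_0$ to a K\"ahler metric on $M$ in the class $[\omega_0]$. We have
\[
F=n(x-t)+\log(1+h)\le\log2 ,
\]
so the entropy is bounded, and the potential is bounded by Lemma \ref{log}. Both bounds are independent of $h$.

For radial functions, $\Delta u=e^{-x}\big[((1+h)u')'+(n-1)(1+h)u'\big]$, where primes denote derivatives in $x$. Since $(1+h)F'=nh+h'$, in the ball we get
\[
R=-e^{-x}\big(h''+(2n-1)h'+n(n-1)h\big).
\]
The set $\{x<x_0\}$ has $\mu$-measure a fixed multiple of $e^{nx_0}$.

Fix a nonzero bump function $0\le\zeta\le1$ supported in $(-1,0)$. Given numbers $c_k\in[0,1]$, take $h(x)=\sum_{k=N_0}^Nc_k\zeta(x+k)$. On the shell $A_k=\{-k-1<x<-k\}$ we have
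\begin{equation}\label{shell}
|R|\le Cc_ke^k,\qquad\mu(A_k)\le Ce^{-nk},
\end{equation}
and $|R|\le C$ outside the shells. If $\sum c_k=\infty$, the eigenvalues of $\omega_h$ at the origin tend to zero as $N\to\infty$. It remains to choose such $c_k$ so that \eqref{H} holds with a fixed multiple of $\vt$. Let $\mu(E)=s$. The region outside the shells is harmless, because $\vt(s)\ge s^{1/n}$.

\emph{The case $n\ge3$.} Take $c_k=\vt(e^{-nk})$. Then $\sum c_k=\infty$, since \eqref{dini} fails. On the shells with $e^{-nk}>s$ we have $|R|\le Cs^{-1/n}\vt(s)$, by the definition of a modulus. The remaining shells contribute at most
\[
C\vt(s)^2\sum_{e^{-nk}\le s}e^{-(n-2)k}\le Cs^{1-2/n}\vt(s)^2
\]
to $\int_ER^2d\mu$. So \eqref{H} holds with modulus $C\vt$.

\emph{The case $n=2$.} If $\vt(0+)>0$, we replace $\vt$ by $(\log(e/s))^{-1/2}$. This modulus is at most $C\vt$ and also violates \eqref{dini2}. So assume $\vt(0+)=0$. Put
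\[
\vt_i=\vt\big(e^{-2^{i+3}}\big),\qquad b_i=(\vt_i^2-\vt_{i+1}^2)^{1/2},\qquad c_k=2^{-i/2}b_i\ \text{ for }2^i\le k<2^{i+1}.
\]
Since $\vt_i\le\sum_{j\ge i}b_j$ and \eqref{dini2} fails,
\[
\sum_kc_k=\sum_i2^{i/2}b_i\ge C^{-1}\sum_i2^{i/2}\vt_i=\infty .
\]
Also $\sum_{j\ge k}c_j^2\le\vt(e^{-4k})^2$. By \eqref{shell}, the shells contribute at most $C\sum_kc_k^2\min(1,se^{2k})$ to $\int_ER^2d\mu$. The terms with $e^{-4k}\le s$ sum to at most $\vt(s)^2$. For the other terms, $c_k^2\le\vt(e^{-4k})^2\le\vt(s)^2e^{-4k}/s$, so $c_k^2se^{2k}\le\vt(s)^2e^{-2k}$. Again \eqref{H} holds with modulus $C\vt$. This completes the proof of Theorem \ref{t3}. \qed

\begin{rem}\label{orlicz}
Take $c_k=1/(k\log k)$. Then $\sum c_k=\infty$, while \eqref{shell} gives
\[
\int|R|^n\log^{n-1}(e+|R|)\,d\mu\le C+C\sum_kk^{n-1}c_k^n<\infty .
\]
So in every dimension the estimate fails for scalar curvature bounded in $L^n(\log L)^{n-1}$, and in particular in $L^n$. On surfaces the range $q>1$ given by Theorem \ref{t2} is therefore exact.
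\end{rem}

\end{document}
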